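\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Rate of Single-Symbol Decodable STBCs with\\ Arbitrary Weights and Arbitrary Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Space-Time Block Code (STBC) can be decoded symbol by symbol when the weight matrices of different symbols are Hurwitz--Radon (HR) orthogonal. The published limits on the rate of such codes assume more than this, for instance square codewords or orthogonal columns. In this paper, limits are derived from HR orthogonality alone. It is proved that if $K$ nonzero complex matrices with $T$ rows are pairwise HR orthogonal, and $K_3$ of them have rank at least three, then $T\ge K/2+K_3/6$. This inequality is sharp. It follows that every full-diversity, single-real-symbol decodable code for $n\ge3$ antennas has rate at most $3/4$, and that every unitary-weight single-symbol decodable (SSD) code for $n\ge5$ antennas has rate at most $6/7$, whatever the delay. These rates are attained for $n=3,4$ and $n=5,6$, respectively. For codes that encode HR orthogonal weights in groups of $\lambda$ real symbols, the maximum rate is found exactly for $n\le2\lambda+2$, and the least excess delay is found within a factor of three for all larger $n$. Finally, with no assumption on the weights or the delay, a full-diversity SSD code of rate one is shown to exist if and only if $n\le4$.
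\end{abstract}

\section{Introduction}
\label{sec1}
Complex Orthogonal Designs (CODs) \cite{Ala}, \cite{TJC} combine full transmit diversity with separate maximum likelihood (ML) decoding of every real symbol, but they pay for this in rate. Square CODs for $2^a$ antennas have rate at most $(a+1)/2^a$ complex symbols per channel use \cite{TiH}. Rectangular CODs do better: Liang \cite{Lia} obtained the rate $(m+1)/(2m)$ for $2m-1$ and $2m$ antennas, and proved it optimal in the absence of linear processing. For more than two antennas and with linear processing allowed, Liang and Xia \cite{LiX} ruled out rate one. Wang and Xia \cite{WaX} proved the upper bounds $3/4$ for CODs and $4/5$ for generalized CODs. All these bounds concern codewords with orthogonal columns.

Higher rates become possible when the two real parts of a complex symbol are decoded jointly. Such single-symbol decodable (SSD) codes include the minimum-decoding-complexity quasi-orthogonal designs \cite{YGT}, \cite{WWX} and the Co-ordinate Interleaved Orthogonal Designs (CIODs) of Khan and Rajan \cite{KhR}. The latter and their rectangular generalizations have rate one for up to four antennas and rate $6/7$ for five and six. Karmakar, Srinath and Rajan \cite{KSR} showed that the maximum rate of square, unitary-weight SSD codes for $2^a$ antennas is $a/2^{a-1}$. Other classes of square codes are treated in \cite{KhR}, \cite{RaR}, \cite{BaR}. The paper \cite{KSR} ends by asking for upper bounds for non-unitary weights, for rectangular codes and for multi-symbol decodable codes. The general trade-off between rate and decoding complexity at full diversity is posed as a problem in \cite{RaR}.

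Two difficulties arise in the general case. Rectangular weights cannot be normalized into anticommuting matrices. Also, each non-unitary weight matrix $A$ defines its own inner product $A^HA$ on the antennas, and these inner products need not have a common orthogonal basis. We avoid both difficulties by counting the positive directions of an indefinite Hermitian form, to which each weight matrix contributes an amount that depends only on its rank.

The results obtained are the following.
\begin{itemize}
\item We prove a sharp inequality for arbitrary families of Hurwitz--Radon (HR) orthogonal matrices (Theorem~\ref{main}).
\item We show that every full-diversity, single-real-symbol decodable code has rate at most $3/4$ for $n\ge3$ antennas and at most $55/76$ for $n\ge5$ (Theorem~\ref{real}). This contains both bounds of \cite{WaX}, and shows that the limit $3/4$ is imposed by the decoding requirement itself.
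\item For codes built on HR orthogonal weights with $\lambda$ real symbols per group, we show that rate one is possible exactly when $n\le2\lambda$. Beyond this point the rate is at most $3\lambda/(3\lambda+1)$, which is attained for $n=2\lambda+1$ and $2\lambda+2$ (Theorem~\ref{multi}). This covers all rectangular unitary-weight SSD codes (Corollary~\ref{unit}).
\item We show that an SSD code of rate one, with any weights and any delay, has transmit diversity at most four (Theorem~\ref{one}).
\end{itemize}
The exact maximum rate for large $n$ is not determined here; see Section~\ref{sec6}.

The map in Section~\ref{sec3} is a Hermitian version of the Koszul flattening used for tensor rank \cite{LaO}. The counts $8$ and $76$ in Lemma~\ref{inertia} are instances of the classical Hodge--Riemann relations \cite[Sec.~1.2]{Huy}, although we verify them directly. Inertia has been used before to bound orthogonal ranks of graphs \cite{WoE} and in the study of real biquadratic sums of squares \cite{Ext}.

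Section~\ref{sec2} fixes the model and the classes of codes. Section~\ref{sec3} constructs the Hermitian form, and Section~\ref{sec4} derives the rate bounds from it. Section~\ref{sec5} treats SSD codes of rate one. Open questions are collected in Section~\ref{sec6}.

\textit{Notations}: We write $j=\sqrt{-1}$. The conjugate, transpose, conjugate transpose and Frobenius norm of $A$ are $\bar A$, $A^t$, $A^H$ and $\|A\|$, and $A^{-t}=(A^t)^{-1}$. The standard basis vectors are $e_1,e_2,\dots$. Hermitian forms are conjugate-linear in the first argument. A subspace is \emph{positive} for a form if the form is positive definite on it, and \emph{nonnegative} if the form is positive semidefinite on it.

\section{System Model}
\label{sec2}
The channel is $Y=SH+N$. Here $S\in\C^{T\times n}$ is the codeword sent from $n$ antennas in $T$ channel uses, $H$ is a quasi-static Rayleigh fading matrix known to the receiver, and $N$ is white Gaussian noise. No restriction is placed on the delay $T$.

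\begin{definition}(\textit{Linear STBC and rate})
The codewords of a linear STBC are $S=\sum_{k=1}^Kx_kA_k$, where the symbols $x_k$ are real and the \emph{weight matrices} $A_k\in\C^{T\times n}$ are linearly independent over $\R$. The rate is $R=K/(2T)$ complex symbols per channel use.
\end{definition}

\begin{definition}(\textit{Diversity})
The transmit diversity is the least rank of a difference of two distinct codewords. The code has \emph{full diversity} if this number is $n$.
\end{definition}

\begin{definition}(\textit{HR orthogonality})
Two matrices $A,B\in\C^{T\times n}$ are \emph{HR orthogonal} if
\begin{equation}\label{HR}
A^HB+B^HA=0.
\end{equation}
Equivalently, for every $u\in\C^n$, the vectors $Au$ and $Bu$ are orthogonal for the real inner product $\re(y^Hz)$ on $\C^T$.
\end{definition}

\subsection{Symbol-wise Decodable Codes}
Suppose that the symbols are divided into $g$ groups, and that the groups take their values independently from finite constellations with at least two points each. If weight matrices from different groups satisfy \eqref{HR}, the ML metric $\|Y-SH\|^2$ separates into one term for each group. This is the standard criterion for group decodability \cite{KhR}, \cite{RaR}, and we take it as the definition. The following classes will be used.
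\begin{enumerate}
\item The code is \emph{$\lambda$-real-symbol decodable} if every group has at most $\lambda$ symbols. For $\lambda=1$ it is \emph{single-real-symbol decodable}.
\item The code is \emph{SSD} if every group has two symbols. An SSD code has \emph{unitary weights} if $A_k^HA_k=I_n$ for all $k$.
\item The code is \emph{split} if the real span of the weight matrices of each group has a basis of pairwise HR orthogonal matrices.
\end{enumerate}
After a change of variables inside each group, the symbols of a split code are coupled only through the constellations. All single-real-symbol decodable codes are split, and so are the CIODs and their generalizations.

Two codewords may differ in one group only. Hence, \emph{in a full-diversity code, the real span of every group contains a matrix of rank $n$}. Our upper bounds use no other consequence of full diversity.

\begin{lemma}\label{split}
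Let $A,B$ be linearly independent over $\R$. If $A^HA$, $B^HB$ and $A^HB+B^HA$ are linearly dependent, then the real span of $A$ and $B$ has an HR orthogonal basis. In particular, every unitary-weight SSD code is split.
\end{lemma}
\begin{IEEEproof}
The three matrices are Hermitian, so they are dependent over $\R$. Let $\Delta(u)$ be the real $2\times2$ Gram matrix of $Au$ and $Bu$. All the $\Delta(u)$ lie in one two-dimensional space of real symmetric matrices. This space contains $\sum_i\Delta(e_i)$, which is positive definite because $A$ and $B$ are independent. A single real congruence therefore diagonalizes the whole space, and it gives the required basis.
\end{IEEEproof}

\section{A Hermitian Form for the Weight Matrices}
\label{sec3}
In this section $n=2p+1$ with $p\in\{1,2\}$, and $d=\binom np$. Thus $(n,d)$ is $(3,3)$ or $(5,10)$. Define real $d\times d$ matrices $E_1,\dots,E_n$, with rows and columns indexed by the $p$-subsets of $\{1,\dots,n\}$, by
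\[
e_i\wedge e_I\wedge e_J=(E_i)_{IJ}\;e_1\wedge\cdots\wedge e_n .
\]
For $n=3$, $(E_i)_{ab}$ is the Levi-Civita symbol $\epsilon_{iab}$. Put $E(v)=\sum_iv_iE_i$ for $v\in\C^n$.

On $\C^{d\times d}$ we use the indefinite Hermitian form $[P,Q]=\tr(\bar PQ)$, in which $P$ is conjugated but not transposed. On the space
\[
\mathcal H=(\C^T\otimes\C^{d\times d})\oplus(\C^T\otimes\C^{d\times d})
\]
we use the form
\[
\big\langle(y\otimes P,\,y'\otimes P'),\,(z\otimes Q,\,z'\otimes Q')\big\rangle=(y^Hz)[P,Q]+(y'^Hz')[P',Q'] .
\]

\begin{lemma}\label{room}
A nonnegative subspace of $\mathcal H$ has dimension at most $Td(d+1)$.
\end{lemma}
\begin{IEEEproof}
If $P^t=-P$, then $[P,P]=-\|P\|^2$. So the form is negative definite on the subspace of $\mathcal H$ built from skew-symmetric matrices. That subspace has codimension $Td(d+1)$, and it meets a nonnegative subspace only in $0$.
\end{IEEEproof}

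For a matrix $A\in\C^{T\times n}$ with columns $a_1,\dots,a_n$, define the $\C$-linear map $\Phi_A:\C^{d\times d}\to\mathcal H$ by
\begin{equation}\label{Phi}
\Phi_A(Z)=\Big(\sum_ia_i\otimes E_iZ,\ \sum_i\bar a_i\otimes ZE_i\Big).
\end{equation}
For a Hermitian $n\times n$ matrix $D$, define a Hermitian form on $\C^{d\times d}$ by
\[
q_D(Z,W)=\sum_{i,l}D_{il}\,\tr(E_i\bar ZE_lW).
\]

\begin{lemma}\label{key}
For all $A,B\in\C^{T\times n}$ and $Z,W\in\C^{d\times d}$,
\[
\langle\Phi_A(Z),\Phi_B(W)\rangle=q_{A^HB+B^HA}(Z,W).
\]
In particular, if $A$ and $B$ are HR orthogonal, the images of $\Phi_A$ and $\Phi_B$ are orthogonal in $\mathcal H$.
\end{lemma}
\begin{IEEEproof}
The first components contribute $\sum_{i,l}(a_i^Hb_l)\tr(E_i\bar ZE_lW)$. The second components contribute
\[
\sum_{i,l}(b_l^Ha_i)\tr(\bar ZE_iWE_l)=\sum_{i,l}(B^HA)_{li}\tr(E_l\bar ZE_iW).
\]
Adding the two proves the lemma.
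\end{IEEEproof}

The next lemma removes the need for unitary weights. It shows that, for positive semidefinite $D$, the inertia of $q_D$ depends only on the rank of $D$.

\begin{lemma}\label{cov}
Let $D=M^H\Lambda M$, with $M$ invertible and $\Lambda$ real and diagonal. Let $M_p$ be the matrix of the $p$th exterior power of $M$. Then
\[
q_D(M_p^tZ\bar M_p,\ M_p^tW\bar M_p)=|\det M|^2\,q_\Lambda(Z,W).
\]
\end{lemma}
\begin{IEEEproof}
Applying $M^t$ to all the factors of a top-degree exterior product multiplies it by $\det M$. Hence $M_pE(M^tv)M_p^t=\det(M)E(v)$, and so
\[
F_r:=\sum_lM_{rl}E_l=E(M^te_r)=\det(M)\,M_p^{-1}E_rM_p^{-t}.
\]
Also $q_D(Z',W')=\sum_r\Lambda_{rr}\tr(\bar F_r\bar Z'F_rW')$. On substituting $Z'=M_p^tZ\bar M_p$ and $W'=M_p^tW\bar M_p$, all the factors involving $M_p$ cancel inside the trace.
\end{IEEEproof}

\begin{lemma}\label{inertia}
Let $D$ be positive semidefinite.
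\begin{enumerate}
\item If $n=3$ and $D$ has rank $1$, $2$ or $3$, then $q_D$ has a positive subspace of dimension $3$, $5$ or $8$, respectively.
\item If $n=5$ and $D$ has rank $5$, then $q_D$ has a positive subspace of dimension $76$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
By Lemma~\ref{cov}, we may take $D$ diagonal with entries $0$ and $1$.

1) Expanding the trace gives
\[
q_{\diag(1,0,0)}(Z,Z)=|Z_{23}|^2+|Z_{32}|^2-2\re(\bar Z_{22}Z_{33}),
\]
which has three positive directions. Adding cyclic shifts of this formula gives
\begin{align}
q_{\diag(1,1,0)}(Z,Z)&=|Z_{13}|^2+|Z_{31}|^2+|Z_{23}|^2+|Z_{32}|^2-2\re\big(\bar Z_{33}(Z_{11}+Z_{22})\big),\label{rk2}\\
q_{I_3}(Z,Z)&=\|Z\|^2-|\tr Z|^2.\nonumber
\end{align}
These forms have five and eight positive directions.

2) By Lemma~\ref{cov}, $q_{I_5}$ is invariant under the conjugation action of $U(5)$ on $\mathrm{End}(\wedge^2\C^5)$. This representation is the sum of three inequivalent irreducible ones: the trivial one, the adjoint one of dimension $24$, and one of dimension $75$. By Schur's lemma, the summands are orthogonal for $q_{I_5}$, and on each of them $q_{I_5}$ is a real multiple of the Frobenius inner product.

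Each $E_i$ is symmetric and has six nonzero entries, all $\pm1$. So $q_{I_5}(I_{10},I_{10})=30$, and the trivial summand is positive. Next, let $Z$ be the matrix unit in position $(\{1,2\},\{3,4\})$. Its weight under the diagonal torus involves four coordinates, so it occurs in neither the trivial nor the adjoint representation. Thus $Z$ lies in the third summand. Since $q_{I_5}(Z,Z)=\sum_i(E_i)_{\{3,4\},\{1,2\}}^2=1$, this summand is also positive.
\end{IEEEproof}

\section{Upper Bounds on the Rate at Arbitrary Delay}
\label{sec4}
The lemmas above show that a weight matrix of rank three uses $8$ of the $12T$ available positive directions. Matrices of rank one and two use only $3$ and $5$. To obtain a sharp bound, we raise both of these numbers to $6$.

\begin{theorem}\label{main}
Let $A_1,\dots,A_K\in\C^{T\times n}$ be nonzero and pairwise HR orthogonal, and let $K_3$ of them have rank at least three. Then
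\begin{equation}\label{ineq}
T\ \ge\ \frac K2+\frac{K_3}6 .
\end{equation}
\end{theorem}
\begin{IEEEproof}
Multiplying all the matrices on the right by one $n\times3$ matrix preserves \eqref{HR}. For a generic choice, a matrix of rank $r$ becomes a matrix of rank $\min(r,3)$ whose first $\min(r,3)$ columns are independent. We assume that this has been done, so that $n=d=3$.

Let $K_1$ and $K_2$ count the matrices of rank one and two, and let $y_k$ be the first column of $A_k$. By \eqref{HR}, the $y_k$ are nonzero and pairwise orthogonal for the real inner product. Let $\mathcal I\subset\mathcal H$ be the sum of the images of all the $\Phi_{A_k}$. We build a large nonnegative subspace of $\mathcal H$ in four steps.

\medskip\noindent\textit{Claim 1}: $\mathcal I$ contains a positive subspace $\mathcal P$ of dimension $3K_1+5K_2+8K_3$.

Let $Z_k$ range over the positive subspace of $q_{A_k^HA_k}$ given by Lemma~\ref{inertia}, and put $\xi=\sum_k\Phi_{A_k}(Z_k)$. By Lemma~\ref{key},
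\[
\langle\xi,\xi\rangle=2\sum_kq_{A_k^HA_k}(Z_k,Z_k),
\]
which is positive unless all $Z_k=0$. So the map $(Z_k)\mapsto\xi$ is injective and its image is positive.

\medskip\noindent\textit{Claim 2}: Regard each component of an element of $\mathcal H$ as a $3\times3$ array of vectors in $\C^T$. For each $A_k$ of rank two, there is a $\nu_k\in\mathcal I$, orthogonal to all of $\mathcal I$, whose first component has $(3,1)$ entry $-y_k$ and whose second component has $(1,3)$ entry $\bar y_k$.

Write $A_k^HA_k=M^H\diag(1,1,0)M$ with $M$ invertible, and let $M_0$ be the upper left $2\times2$ block of $M$. Then $M_0^HM_0$ is the Gram matrix of the first two columns of $A_k$, so $M_0$ is invertible. Put
\[
Z_0=M_0^{-t}\begin{bmatrix}0&1\\1&\tau\end{bmatrix}\bar M_0^{-1},\qquad
Z=M^t\begin{bmatrix}Z_0&0\\0&0\end{bmatrix}\bar M .
\]
The coefficient of $\tau$ in $\tr Z_0$ is $\|M_0^{-t}e_2\|^2\ne0$, so we can choose $\tau$ with $\tr Z_0=0$. By \eqref{rk2} and Lemma~\ref{cov}, $q_{A_k^HA_k}(Z,W)=0$ for every $W$. By Lemma~\ref{key}, $\nu_k=\Phi_{A_k}(Z)$ is orthogonal to $\mathcal I$.

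If $a_1,a_2,a_3$ are the columns of $A_k$, the two entries in question are, by \eqref{Phi},
\[
Z_{11}a_2-Z_{21}a_1\qquad\text{and}\qquad Z_{12}\bar a_1-Z_{11}\bar a_2 .
\]
The upper left block of $Z$ is $M_0^tZ_0\bar M_0$, so $Z_{11}=0$ and $Z_{12}=Z_{21}=1$. The claim follows.

\medskip\noindent\textit{Claim 3}: Let $\mathcal Y$ be the complex span of the $y_k$ with $A_k$ of rank one, and let $h=\dim\mathcal Y$. There is a nonnegative subspace $\mathcal Q$ of dimension $6h$, orthogonal to $\mathcal I$, with
\[
\mathcal Q\subset(\mathcal Y\otimes\C^{3\times3})\oplus(\bar{\mathcal Y}\otimes\C^{3\times3}).
\]

If $A_k$ has rank one, then $A_k=y_k\ell_k^t$, where the first entry of $\ell_k$ is $1$. For $r\ne k$, condition \eqref{HR} reads
\[
\bar\ell_k\,(y_k^HA_r)+(A_r^Hy_k)\,\ell_k^t=0 .
\]
Applying this to vectors annihilated by $\ell_k^t$ shows that $y_k^HA_r$ is a multiple of $\ell_k^t$. The same is clearly true for $r=k$. In particular, if $A_r$ has rank one and $\ell_r\ne\ell_k$, then $y_k^Hy_r=0$. So $\mathcal Y$ is the orthogonal sum of the spaces $\mathcal Y_\ell=\mathrm{span}\{y_k:\ell_k=\ell\}$. Define
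\[
\mathcal Q=\bigoplus_\ell\ \big(\mathcal Y_\ell\otimes\{v\ell^H:v\in\C^3\}\big)\oplus\big(\bar{\mathcal Y}_\ell\otimes\{\ell v^t:v\in\C^3\}\big).
\]
This is an orthogonal sum of dimension $6h$. It is nonnegative because
\[
[v\ell^H,v\ell^H]=|\ell^tv|^2,\qquad[\ell v^t,\ell v^t]=|v^H\ell|^2 .
\]
Let $y\in\mathcal Y_\ell$, and write $y^HA_r=c\,\ell^t$. Since $\ell^tE(\ell)=0$ and $E(\bar\ell)\bar\ell=0$,
\begin{align*}
\langle(y\otimes v\ell^H,0),\Phi_{A_r}(W)\rangle&=c\,\tr\big(\bar v\,\ell^tE(\ell)\,W\big)=0,\\
\langle(0,\bar y\otimes\ell v^t),\Phi_{A_r}(W)\rangle&=\bar c\,\tr\big(E(\bar\ell)\bar\ell\;v^HW\big)=0 .
\end{align*}
Hence $\mathcal Q$ is orthogonal to $\mathcal I$.

\medskip\noindent\textit{Claim 4}: The space $\mathcal N=\mathcal Q+\mathrm{span}\{\nu_k\}$ has dimension at least $3K_1+K_2$.

In this step, sums run over the matrices of rank two. Suppose that $\sum c_k\nu_k\in\mathcal Q$ with $c\in\C^{K_2}$. Reading off the two entries in Claim~2 gives $\sum c_ky_k\in\mathcal Y$ and $\sum\bar c_ky_k\in\mathcal Y$. So the real and imaginary parts of $c$ belong to
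\[
\mathcal C=\Big\{b\in\R^{K_2}:\ \sum b_ky_k\in\mathcal Y\Big\}.
\]
The map $b\mapsto\sum b_ky_k$ embeds $\mathcal C$ in $\mathcal Y$, which has real dimension $2h$. Its image is orthogonal, for the real inner product, to the $K_1$ first columns of the rank-one matrices. Hence $0\le\dim_\R\mathcal C\le2h-K_1$, and
\[
\dim\mathcal N\ \ge\ 6h+K_2-(2h-K_1)\ =\ 4h+K_1+K_2\ \ge\ 3K_1+K_2 .
\]

\medskip
Each $\nu_k$ lies in $\mathcal I$ and is orthogonal to $\mathcal I$, so it is orthogonal to all of $\mathcal N$. Thus $\mathcal N$ is nonnegative. It is also orthogonal to the positive space $\mathcal P$. Therefore $\mathcal P+\mathcal N$ is a direct sum and is nonnegative. Lemma~\ref{room} gives
\[
6K_1+6K_2+8K_3\le12T,
\]
which is \eqref{ineq}.
\end{IEEEproof}

Equality holds in \eqref{ineq} for the single-antenna code $[x_1+jx_2]$, for the Alamouti code, for the rate-$3/4$ CODs with three or four antennas, and for every block-diagonal combination of these.

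\begin{theorem}\label{real}
A full-diversity, single-real-symbol decodable code of any delay has
\[
R\le\frac34\quad\text{if }n\ge3,\qquad\qquad R\le\frac{55}{76}\quad\text{if }n\ge5 .
\]
The first bound is attained for $n=3$ and $n=4$.
\end{theorem}
\begin{IEEEproof}
Every weight matrix has rank $n$. If $n\ge3$, then $K_3=K$, and \eqref{ineq} gives $T\ge2K/3$. The CODs of \cite{TJC} attain this bound. If $n\ge5$, keep five columns, so that every weight matrix has rank five. The argument of Claim~1, with part 2) of Lemma~\ref{inertia}, gives a positive subspace of dimension $76K$. Lemma~\ref{room} with $d=10$ gives $76K\le110T$.
\end{IEEEproof}

\begin{theorem}\label{multi}
Let $R(n,\lambda)$ be the supremum, over all delays, of the rates of full-diversity, split, $\lambda$-real-symbol decodable codes for $n$ antennas. If $n\le2\lambda$, then $R(n,\lambda)=1$. If $n>2\lambda$, then
\begin{equation}\label{two}
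\frac{\lambda}{\lambda+1-\frac2{\mu+1}}\ \le\ R(n,\lambda)\ \le\ \frac{3\lambda}{3\lambda+1},\qquad\mu=\Big\lceil\frac n2\Big\rceil-\lambda+1 .
\end{equation}
The two sides of \eqref{two} agree for $n=2\lambda+1$ and $n=2\lambda+2$.
\end{theorem}
\begin{IEEEproof}
Choose an HR orthogonal basis in each group. Theorem~\ref{main} applies to the resulting $K$ matrices, and in particular $R\le1$. Let $n>2\lambda$. A combination of at most $\lambda$ matrices of rank at most two cannot have rank $n$. So every group contains a basis matrix of rank at least three, and $K_3\ge g\ge K/\lambda$. Now \eqref{ineq} gives the upper bound.

For the lower bounds we use co-ordinate interleaving, as in \cite{KhR}. Divide the antennas into $b\le\lambda$ sets, and take a COD of rate $R_i$ for the $i$th set. By repeating these CODs in time with new symbols, arrange that all of them have the same number $g$ of real symbols. Place them along a block diagonal, and let the $s$th group consist of the $s$th symbol of each block. Use a constellation in $\R^b$ in which any two points differ in every co-ordinate, such as a generically rotated cube. Two distinct codewords then differ in every block, so the code has full diversity. It is split, and its rate is $b/\sum_iR_i^{-1}$.

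If $n\le2\lambda$, use sets of at most two antennas, with all $R_i=1$. Otherwise use $\lambda-1$ Alamouti blocks, together with Liang's COD \cite{Lia} of rate $(\mu+1)/(2\mu)$ on the remaining $n-2\lambda+2$ antennas.
\end{IEEEproof}

The quantity $1/R-1$ is the excess delay relative to a rate-one code with the same number of symbols. By \eqref{two}, its optimal value lies between $1/(3\lambda)$ and $1/\lambda$ for every $n>2\lambda$.

\begin{corollary}\label{unit}
A unitary-weight SSD code of any delay for $n\ge5$ antennas has rate at most $6/7$. For $n=5$ and $n=6$, this rate is attained with full diversity.
\end{corollary}
\begin{IEEEproof}
The code is split by Lemma~\ref{split}, and every group contains a matrix of rank $n$. So the proof of the upper bound in \eqref{two} applies with $\lambda=2$. In the two-block construction above, the weights $A,B$ of a group satisfy $A^HB=0$ and $A^HA+B^HB=I_n$. Hence $A+B$ and $A-B$ are unitary weights for the same code.
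\end{IEEEproof}

\section{Diversity of Rate-One SSD Codes}
\label{sec5}
An SSD code with non-unitary weights need not be split. In this section, we show that this extra freedom does not give full diversity at rate one for more than four antennas.

Let $A,B$ be the weight matrices of one group. For independent vectors of variables $w$ and $u$, put
\[
\alpha=w^tA^HAu,\qquad\beta=w^tB^HBu,\qquad\gamma=\tfrac12w^t(A^HB+B^HA)u,
\]
\[
\Delta=\begin{bmatrix}\alpha&\gamma\\\gamma&\beta\end{bmatrix},\qquad\delta=\alpha\beta-\gamma^2 .
\]
At $w=\bar u$, the functions $\alpha,\beta,\gamma$ are Hermitian forms, and $\Delta$ is the real Gram matrix of $Au$ and $Bu$. The polynomial $\delta$ has bidegree $(2,2)$ in $(w,u)$. A real change of basis in the group multiplies it by a nonzero constant.

The polynomial $\delta$ is nonzero. Otherwise $Bu=r(u)Au$ on an open set, with $r$ both real-valued and holomorphic. Then $r$ is constant, contrary to the independence of $A$ and $B$. Consequently, for generic $u$, the $K$ vectors $A_ku$ of an SSD code are independent over $\R$. Every SSD code therefore has $R\le1$.

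We use the Klein--Nagata theorem \cite[\S11]{Fos}: the quotient of a complex polynomial ring by a quadratic form of rank at least five is a unique factorization domain.

\begin{lemma}\label{ufd}
If $\delta$ is divisible by a bilinear form $\varphi=w^tMu$, where $M$ has rank at least three, then the real span of $A$ and $B$ has an HR orthogonal basis.
\end{lemma}
\begin{IEEEproof}
As a quadratic form in $(w,u)$, $\varphi$ has rank at least six. So $\C[w,u]/(\varphi)$ is a bigraded unique factorization domain, and in it $\alpha\beta=\gamma^2$. We compute in this ring.

If $\gamma=0$, then $\alpha=0$ or $\beta=0$. Otherwise write $\gamma/\alpha=\sigma/\rho$ in lowest terms. Then $\rho^2\beta=\sigma^2\alpha$, so $\rho^2$ divides $\alpha$. Divisors of a nonzero bihomogeneous element are bihomogeneous, and $\alpha$ has bidegree $(1,1)$. Hence $\rho$ is constant, so that $\gamma=c\alpha$ and $\beta=c^2\alpha$ for some $c\in\C$.

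In every case $\alpha,\beta,\gamma$ span at most one dimension modulo $\varphi$. As polynomials they span at most two dimensions, and Lemma~\ref{split} applies.
\end{IEEEproof}

\begin{lemma}\label{dich}
Let $n=5$ and let $A$ have rank five.
\begin{enumerate}
\item If $\delta$ is reducible, it has a bilinear factor of rank at least three.
\item If $\delta$ is irreducible, then after a real change of basis there is a three-dimensional subspace $\mathcal W\subset\C^5$ on which $\gamma=0$, $A$ is injective and $B\ne0$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
1) Conjugating the coefficients of $\delta$ and exchanging $w$ with $u$ leaves it unchanged. So a linear factor in $u$ is accompanied by a linear factor in $w$, and conversely. A reducible $\delta$ is therefore either a product of two bilinear forms, or a product $f_1(w)f_2(u)$ of two quadratic forms.

Suppose that the assertion fails. In the first case both factors have rank at most two. In the second case, fixing a $w$ with $f_1(w)\ne0$ expresses $f_2$ through three linear forms in $u$. In both cases $\delta$ depends on $u$ through at most four linear forms. So there is a $u_0\ne0$ with
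\begin{equation}\label{inv}
\delta(w,u+u_0)=\delta(w,u)\quad\text{for all }w,u .
\end{equation}
In particular $\delta(w,u_0)=0$. Taking $w=\bar u_0$ gives $Bu_0=rAu_0$ with $r$ real. Replace $B$ by $B-rA$, which does not change $\delta$. Then $\beta(w,u_0)=0$, and hence $\gamma(w,u_0)=0$. Now \eqref{inv} says that $\alpha(w,u_0)\beta(w,u)=0$ identically. This is impossible, because $A$ is injective and $B\ne0$.

2) Let $c$ be the median of the five eigenvalues of $\gamma$ relative to the positive definite form $\alpha$. After replacing $B$ by $B-cA$, the form $\gamma$ has at most two positive and at most two negative eigenvalues. Every isotropic vector of $\gamma$ then lies in a three-dimensional subspace on which $\gamma$ vanishes. So it suffices to find an isotropic $u$ with $Bu\ne0$. If $\gamma$ is zero or indefinite, its isotropic vectors span $\C^5$, and such a $u$ exists.

The remaining case is that $\gamma$ is semidefinite of rank one or two and $\ker\gamma\subset\ker B$. Then $\beta$ and $\gamma$ are forms on $\C^5/\ker\gamma$, where $\gamma$ is definite. They are not proportional, since otherwise $\gamma$ would divide $\delta$. Hence this quotient has dimension two, and $\gamma+\tau\beta$ has one positive and one negative eigenvalue for all $\tau$ in some open real interval. Choose such a $\tau$ for which $A+\tau B$ has rank five. Replacing $A$ by $A+\tau B$ replaces $\gamma$ by $\gamma+\tau\beta$, and the indefinite case applies.
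\end{IEEEproof}

\begin{theorem}\label{one}
An SSD code of rate one, with any weight matrices and any delay, has transmit diversity at most four. Hence a full-diversity SSD code of rate one exists if and only if $n\le4$.
\end{theorem}
\begin{IEEEproof}
For $n\le4$, the Alamouti code and the four-antenna CIOD, with columns deleted if necessary, have rate one and full diversity.

Now consider any SSD code of rate one, so that $g=T$. Let $A_s,B_s$ be the weights of the $s$th group, with associated $\Delta_s$ and $\delta_s$. Suppose that the transmit diversity is at least five. Change the basis of the first group and multiply all the weights on the right by a generic $n\times5$ matrix. We may then assume that $n=5$, that $A_1$ has rank five, and that every pair $A_s,B_s$ is still independent over $\R$.

Put $V_s=[A_su,\ B_su]$ and $Q_s(w,u)=V_s\Delta_s^{-1}V_s^t$. For generic $u$ and $w=\bar u$, the real orthogonal projection of $\C^T$ onto the real span of $A_su$ and $B_su$ is
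\[
y\ \longmapsto\ \tfrac12V_s\Delta_s^{-1}V_s^Hy+\tfrac12Q_s\bar y .
\]
These $T$ real planes are mutually orthogonal and fill $\C^T$, so the projections sum to the identity. Comparing conjugate-linear parts gives
\begin{equation}\label{Qsum}
\sum_sQ_s(w,u)=0 .
\end{equation}
A polynomial that vanishes whenever $w=\bar u$ is zero. So \eqref{Qsum} is an identity of rational functions in $w$ and $u$. The term $Q_s$ does not depend on the real basis of its group. If that basis is HR orthogonal, $Q_s$ breaks into one term for each matrix:
\begin{equation}\label{Qsplit}
Q_s=\frac{(A_su)(A_su)^t}{\alpha_s}+\frac{(B_su)(B_su)^t}{\beta_s}.
\end{equation}

\medskip\noindent\textit{Claim 1}: Let $\mathcal S$ be a set of $K'$ weight matrices, made up of whole groups and of single members of HR orthogonal bases. If the terms of \eqref{Qsum} belonging to $\mathcal S$ sum to zero, then the columns of the matrices in $\mathcal S$ span at most $K'/2$ dimensions.

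For generic $u$, the projection onto the real span of $\{Au:A\in\mathcal S\}$ is complex-linear, so this span is a complex subspace. Let $A\in\mathcal S$, and let $B$ be a weight matrix outside $\mathcal S$. Then $Bu$ is orthogonal to both $Au$ and $jAu$ for the real inner product. So $u^HA^HBu=0$ for generic $u$, and hence $A^HB=0$. The columns of the matrices outside $\mathcal S$ span at least $(2T-K')/2$ complex dimensions, since their span contains $2T-K'$ vectors that are independent over $\R$. This proves the claim.

By using an orthonormal basis of their column span, we may regard the matrices of such a set $\mathcal S$ as having at most $K'/2$ rows.

\medskip\noindent\textit{Claim 2}: $\delta_1$ is not reducible.

Otherwise Lemma~\ref{dich} gives a bilinear factor $\varphi$ of rank at least three, and $\varphi$ is irreducible. By Lemma~\ref{ufd}, we can choose an HR orthogonal basis in every group for which $\varphi$ divides $\delta_s$. Let $\mathcal S$ consist of the members $A$ of these bases for which $w^tA^HAu$ is proportional to $\varphi$. This set is nonempty, and its members are pairwise HR orthogonal and have rank at least three.

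By \eqref{Qsplit}, the terms belonging to $\mathcal S$ sum to $F(u)/\varphi(w,u)$, where $F$ is a polynomial matrix in $u$ alone. All the other terms of \eqref{Qsum} have denominators prime to $\varphi$. So $\varphi$ divides the entries of $F$, and therefore $F=0$. By Claim~1, the $K'$ matrices in $\mathcal S$ need at most $K'/2$ rows. This contradicts Theorem~\ref{main}.

\medskip\noindent\textit{Claim 3}: $\delta_1$ is not irreducible.

Otherwise, let $\mathcal S$ consist of the groups for which $\delta_s$ is proportional to $\delta_1$. Their terms sum to $F(w,u)/\delta_1(w,u)$, where $F$ is linear in $w$. All the other terms have denominators prime to $\delta_1$. Since $\delta_1$ has degree two in $w$, it follows that $F=0$. By Claim~1, the $K'$ matrices in $\mathcal S$ need at most $K'/2$ rows.

Restrict these matrices to the subspace $\mathcal W$ of Lemma~\ref{dich}. There, every $\delta_s$ belonging to $\mathcal S$ is a nonzero multiple of $\alpha_1\beta_1\ne0$, and $\alpha_1$ has rank three. So each restricted pair is independent over $\R$, and by Lemma~\ref{ufd} its span has an HR orthogonal basis. We obtain $K'$ nonzero, pairwise HR orthogonal matrices with at most $K'/2$ rows, one of which is the restriction of $A_1$ and has rank three. This again contradicts Theorem~\ref{main}.

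\medskip
Claims 2 and 3 are incompatible, so the transmit diversity is at most four.
\end{IEEEproof}

\begin{table}[t]
\centering
\caption{Best rate of full-diversity codes over all delays, with $m=\lceil n/2\rceil$}
\label{tab}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|c|c|}
\hline
Class of codes & $n\le2$ & $n=3,4$ & $n=5,6$ & $n\ge7$\\ \hline
All single-real-symbol decodable codes & $1$ & $\frac34$ & in $[\frac23,\frac{55}{76}]$ & in $[\frac{m+1}{2m},\frac{55}{76}]$\\ \hline
Unitary-weight or split SSD codes & $1$ & $1$ & $\frac67$ & in $[\frac{2m}{3m-2},\frac67]$\\ \hline
All SSD codes & $1$ & $1$ & \multicolumn{2}{c|}{every code has $R<1$}\\ \hline
\end{tabular}
\end{table}

\section{Discussion and Concluding Remarks}
\label{sec6}
Theorem~\ref{main} says that, in an HR orthogonal family, each real symbol costs at least half a channel use, and at least two thirds of a channel use once its weight matrix has rank three. Neither long delay nor non-unitary weights can lower these costs. The consequences are summarized in Table~\ref{tab}. In particular, the rate-$3/4$ CODs have the highest rate among all full-diversity, single-real-symbol decodable codes for three and four antennas. The rate-$6/7$ interleaved designs have the highest rate among all unitary-weight SSD codes for five and six antennas. The following questions remain open.
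\begin{enumerate}
\item Is the lower bound in \eqref{two} the true value of $R(n,\lambda)$ for $n>2\lambda+2$? In particular, does $R(n,1)$ tend to $1/2$ when the matrices $A_k^HA_k$ are allowed to be arbitrary positive definite matrices?
\item Theorem~\ref{one} excludes rate one for $n\ge5$, but it gives no gap that is uniform in the delay for SSD codes that are not split. Does the bound $6/7$ hold for all full-diversity SSD codes with $n\ge5$?
\item What replaces Theorem~\ref{multi} for codes with $\lambda\ge3$ that are not split? Lemma~\ref{key} still separates the groups of such a code, but the inertia of a group is no longer determined by ranks.
\end{enumerate}

\end{document}
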